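\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\newcommand{\str}{\operatorname{Tr}_{\mathrm{s}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
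\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the generalized Poincar\'e--Lelong formula\\ for cohesive modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei's generalized Poincar\'e--Lelong formula recovers the cycle of a cohesive module on a complex manifold from its residue current. We give a short proof which does not assume the case of holomorphic complexes, due to L\"ark\"ang and Wulcan, and so reproves that case too. The point is that the supertrace in the formula can be computed from any pseudomeromorphic contraction of the module off its support. A triangular contraction shows that it is additive on mapping cones, and a product contraction evaluates it on a Koszul complex. One induction then gives the formula.
\end{abstract}

\section{Introduction}

Let $X$ be a complex manifold and let $f$ be a generically nonzero holomorphic function on $X$ with divisor $Z_f$. The Poincar\'e--Lelong formula can be written as
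\begin{equation}\label{eq: classical}
\dbar[1/f]\wedge df=2\pi i\,[Z_f].
\end{equation}
Andersson and Wulcan \cite{AW07} attached an analogue of $\dbar[1/f]$ to every generically exact bounded complex of Hermitian holomorphic vector bundles. L\"ark\"ang and Wulcan extended \eqref{eq: classical} to these currents, first for resolutions of structure sheaves \cite{LW18} and then for general complexes \cite{LW21}.

Such complexes are not enough to resolve all coherent sheaves globally, and Block's \emph{cohesive modules} \cite{Blo10} are a substitute. Wei \cite{Wei24} defined the residue current $R^{\cE}$ of a Hermitian cohesive module $\cE=(E^\bullet,\,v_0+\nabla''+v_2+\cdots)$ and extended the formula to this setting \cite[Theorem 7.3 and Corollary 7.5]{Wei24}: if the cohomology sheaves of $\cE$ are supported in codimension at least $p\geq1$, then
\begin{equation}\label{eq: intro}
\frac{(-1)^p}{(2\pi i)^p\,p!}\str\big((\nabla v_0)^pR^{\cE}\big)=[\cE]_p .
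\end{equation}
Here $\nabla$ is any degree preserving connection with $(0,1)$-part $\nabla''$, and $[\cE]_p$ is the codimension $p$ part of the cycle of $\cE$. The factor $(-1)^p$ is not printed in \cite{Wei24}. It is required by the definition of $R^{\cE}$ given there, and it disappears in the normalization of \cite{AW07}; see Remark \ref{rmk: sign}.

The existing proof of \eqref{eq: intro} has two layers. Wei proves vanishing theorems and a comparison formula for residue currents, and uses them to carry the left hand side through a local gauge transformation to a holomorphic complex. He then applies \cite[Theorem 1.1]{LW21}. That theorem is proved by induction on the number of nonzero cohomology sheaves, and its base case by a second induction along a prime filtration. The additivity needed in the base case comes from a reduction to Cohen--Macaulay modules and an explicit evaluation of the error term in the comparison formula of \cite{Lar19}. The Koszul case rests on the equality of Bochner--Martinelli and Coleff--Herrera currents.

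We replace both layers by one argument. Write $A$ for the superconnection of $\cE$. By definition $R^{\cE}=1-[A,U^{\cE}]$, where $U^{\cE}$ is built from the metric. We show that the left hand side of \eqref{eq: intro} is unchanged if $U^{\cE}$ is replaced by \emph{any} pseudomeromorphic current $P$ of the same degree with $[A,P]=1$ off the support of $\cE$. On a mapping cone we can then take $P$ triangular, and additivity is read off the diagonal. On the Koszul complex of coordinate functions we can build $P$ from currents of one variable. Finally, near a generic point of the support, a cone with a Koszul complex lowers the total multiplicity of the cohomology by one.

In particular, we never compare residue currents along a morphism or a gauge transformation, and we need no estimates on the degeneracy loci of $v_0$. Apart from textbook material we quote only Block's local normal form and the general calculus of pseudomeromorphic currents, the two theories on which the statement of \eqref{eq: intro} already rests.

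Sections \ref{section: cohesive} and \ref{section: currents} state these quoted results. Section \ref{section: residue} constructs $R^{\cE}$ and proves the independence of $P$. Section \ref{section: cones} treats cones and Koszul complexes. The formula is Theorem \ref{thm: main} in Section \ref{section: main}.

\subsection*{Related works}
The closest earlier work is \cite{LW21}. We take from it the plan of passing to a generic point and descending to a Koszul complex by mapping cones. The homotopy identity used in Proposition \ref{prop: independence} is the one behind the uniqueness results of Andersson \cite{And09} and the comparison formula of L\"ark\"ang \cite{Lar19}. The independence of metric and connection for free resolutions is \cite[Lemma 4.1]{LW18}, and Wei also uses the supertrace to discard commutators with $v_0$. The current in Proposition \ref{prop: Koszul} is the familiar potential of a Coleff--Herrera product, cf.\ \cite{And09}. Lemma \ref{lemma: lowering} adapts the standard way of building complexes with finite length cohomology from the residue field. What we add is the use of arbitrary contractions, triangular ones above all, and an induction carried out directly on cohesive modules.

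A cohomological form of the formula for complexes of free modules is due to Ang\'eniol and Lejeune-Jalabert \cite{ALJ89}; see the discussion in \cite{LW21}. The computation of the leading Chern current in \cite{LW22} uses the formula of \cite{LW21} as an input.

\section{A review of cohesive modules}\label{section: cohesive}

\subsection{Definitions and signs}
Let $E=\bigoplus_q E^q$ be a bounded $\mathbb Z$-graded smooth complex vector bundle of finite rank on $X$. Forms and currents with values in $\End E$ are graded by total degree, and are multiplied by the rule
\begin{equation}\label{eq: sign rule}
(\beta\otimes S)(\gamma\otimes T)=(-1)^{\deg S\,\deg\gamma}\,\beta\wedge\gamma\otimes ST .
\end{equation}
They act on $E$-valued forms by the same rule. We write $[\cdot,\cdot]$ for the supercommutator and $1$ for the identity of $E$. The \emph{supertrace} is $\str(\beta\otimes S)=\beta\sum_q(-1)^q\operatorname{Tr}S_{q\to q}$, where $S_{q\to q}$ is the block of $S$ in $\End E^q$. It vanishes on the supercommutator of a smooth form and a current. For a $(0,\bullet)$-current $T$ we denote by $T_k$ its component of bidegree $(0,k)$.

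\begin{defi}[\cite{Blo10}]
A \emph{cohesive module} $\cE=(E,A)$ is such a bundle together with an operator
\[
A=v+\nabla''+v_2+v_3+\cdots,\qquad A^2=0,
\]
on smooth $E$-valued $(0,\bullet)$-forms. Here $v=v_0$ is a smooth section of $\End^1E$, $\nabla''$ is a degree preserving $\dbar$-connection, and $v_k$ is a smooth $(0,k)$-form with values in $\End^{1-k}E$. We call $\cE$ \emph{Hermitian} if every $E^q$ has a Hermitian metric.
\end{defi}

The operator $[A,\cdot]$ is an odd derivation of square zero. Suppose that $s$ is a smooth $\End E$-valued form of degree $-1$ and that $g=[A,s]$ is invertible. Then $[A,g]=0$, hence $[A,g^{-1}]=0$, and so
\begin{equation}\label{eq: normalize}
[A,\,sg^{-1}]=1 .
\end{equation}

Let $\nabla'$ be a degree preserving $\partial$-connection on $E$. Put $\nabla=\nabla'+\nabla''$ and $\nabla v=[\nabla,v]$. The equation $A^2=0$ contains $v^2=0$ and $[\nabla'',v]=0$. Thus $\nabla v=[\nabla',v]$ is a $(1,0)$-form with values in $\End^1E$; in particular it is even. Differentiating $v^2=0$ gives
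\begin{equation}\label{eq: commute}
[v,\nabla v]=0 .
\end{equation}

\subsection{Cohomology sheaves and cycles}
Let $\fE^l$ be the sheaf of smooth $E$-valued $(0,\bullet)$-forms of total degree $l$. Then $(\fE^\bullet,A)$ is a bounded complex of $\cO_X$-modules. We denote its cohomology sheaves by $\fH^l(\cE)$ and put $\supp\cE=\bigcup_l\supp\fH^l(\cE)$. A \emph{cohesive resolution} of a coherent sheaf $\fF$ is a cohesive module with $\fH^0\cong\fF$ and no other cohomology.

\begin{prop}[{\cite[Lemma 4.5]{Blo10}, \cite[Theorem 5.2.1]{BSW23}}]\label{prop: Block}
Near each point of $X$ there are a bounded complex $(F,w)$ of holomorphic vector bundles and an isomorphism $J$ from $E$-valued to $F$-valued smooth $(0,\bullet)$-forms, of total degree $0$ and linear over $(0,\bullet)$-forms, such that $JA=(w+\dbar)J$.
\end{prop}

By the Dolbeault lemma, $\fH^l(\cE)$ is then locally the cohomology of $(\cO(F),w)$. The part of $J$ of form degree $0$ identifies $(E,v)$ with $(F,w)$ as complexes of smooth bundles. Moreover a bounded exact complex of free modules splits. We obtain three consequences, which are all that we use of Proposition \ref{prop: Block}.
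\begin{enumerate}
\item[(B1)] The sheaves $\fH^l(\cE)$ are coherent.
\item[(B2)] In suitable local smooth frames, $v$ is a holomorphic matrix.
\item[(B3)] The complex $(E,v)$ is fiberwise exact outside $\supp\cE$.
\end{enumerate}

From now on we fix an integer $p\geq1$. Let $\fF$ be a coherent sheaf with $\codim\supp\fF\geq p$, and let $Y$ be an irreducible analytic set of codimension $p$. The \emph{multiplicity} $m_Y(\fF)$ is the length of $(\fF_x)_{\fp}$ over $(\cO_{X,x})_{\fp}$, where $x$ is any regular point of $Y$ and $\fp$ is the ideal of $Y$ at $x$. It is additive on short exact sequences, it is positive exactly when $Y\subset\supp\fF$, and $m_Y(\cO_Y)=1$. Writing $[Y]$ for the current of integration, we set
\[
[\fF]_p=\sum_Y m_Y(\fF)[Y],\qquad [\cE]_p=\sum_l(-1)^l[\fH^l(\cE)]_p ,
\]
the latter when $\codim\supp\cE\geq p$. If the nonzero sheaves involved have supports of pure codimension $p$, these are the full \emph{cycles} $[\fF]$ and $[\cE]$.

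\section{A review of pseudomeromorphic currents}\label{section: currents}

We use the sheaf of \emph{pseudomeromorphic} (PM) currents of \cite{AW10}, in the form given in \cite[Section 2.1]{AW18}. It is stable under $\dbar$, under multiplication by smooth forms, and under taking components of given bidegree. It contains the tensor products of currents $[1/z_j]$ and $\dbar[1/z_j]$ in distinct coordinates, where $[1/z_j]$ is the principal value. It also contains the currents $[Y]$; see \cite[Theorem 1.1]{And05}.

\begin{prop}[Dimension principle, {\cite[Corollary 2.4]{AW10}, \cite[Section 2.1]{AW18}}]\label{prop: dimension}
A PM current of bidegree $(*,k)$ vanishes if it is supported in an analytic set of codimension greater than $k$.
\end{prop}

A current is \emph{almost semimeromorphic} if it is the direct image under a modification of a current $\omega[1/f]$, where $f$ is a generically nonzero holomorphic section of a line bundle and $\omega$ is a smooth form with values in that bundle. We write LASM for currents which are locally of this kind. They are PM, and two of them coincide if they agree outside a nowhere dense analytic set \cite[Section 4.1]{AW18}.

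For a nowhere dense analytic set $Z$, let $\cM_Z$ be the space of smooth forms on $X\setminus Z$ which extend to LASM currents on $X$. The extension is unique, so its existence is a local question on $X$.

\begin{prop}[\cite{AW18}]\label{prop: LASM}\leavevmode
\begin{enumerate}
\item $\cM_Z$ is an algebra which contains the smooth forms on $X$ and is stable under $\dbar$, computed on $X\setminus Z$.
\item If $a\in\cM_Z$ and $T$ is a PM current on $X$, then the current $a\wedge T$ on $X\setminus Z$ has a PM extension near each point of $X$.
\item Let $w$ be a holomorphic morphism of Hermitian vector bundles on $X$, of locally constant rank on $X\setminus Z$. Its \emph{minimal inverse}, which inverts $w\colon(\ker w)^\perp\to\im w$ and is zero on $(\im w)^\perp$, has entries in $\cM_Z$.
\end{enumerate}
\end{prop}
\begin{proof}
In \cite{AW18}, see Section 4.1 and Proposition 4.16 for (1), Theorem 4.8 for (2), and Example 4.18 for (3).
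\end{proof}

For bundle valued forms and currents, these notions are applied entrywise in local smooth frames.

\section{Residue currents and contractions}\label{section: residue}

In this section $Z\subset X$ is an analytic set of codimension at least $p$, and $\cE=(E,A)$ is a Hermitian cohesive module with $\supp\cE\subset Z$.

\subsection{The residue current}
We recall the construction of \cite[Section 4.3]{Wei24}, which follows \cite{AW07}, and check what we need of it. Let $\sigma$ be the minimal inverse of $v$. On $X\setminus Z$ the complex $(E,v)$ is exact by (B3). There the ranks of two consecutive maps are lower semicontinuous with constant sum, hence locally constant. So on $X\setminus Z$ the section $\sigma$ is smooth and $[v,\sigma]=1$. The form $[A-v,\sigma]$ has positive form degree and is therefore nilpotent. Hence we can define
\begin{equation}\label{eq: u}
u^{\cE}=\sigma[A,\sigma]^{-1}=\sum_{j\geq0}(-1)^j\sigma[A-v,\sigma]^j\qquad\text{on }X\setminus Z .
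\end{equation}
By \eqref{eq: normalize} we have $[A,u^{\cE}]=1$. By (B2) and Proposition \ref{prop: LASM}(3), $\sigma$ has entries in $\cM_Z$, and by Proposition \ref{prop: LASM}(1) so does $u^{\cE}$. Let $U^{\cE}$ be the LASM extension of $u^{\cE}$. By uniqueness it does not depend on $Z$. The \emph{residue current} of $\cE$ is
\begin{equation}\label{eq: R}
R^{\cE}=1-[A,U^{\cE}] .
\end{equation}

\subsection{Changing the contraction}

\begin{defi}
A \emph{contraction of $\cE$ off $Z$} is an $\End E$-valued PM $(0,\bullet)$-current $P$ on $X$, of total degree $-1$, such that $[A,P]=1$ on $X\setminus Z$. We put $R^P=1-[A,P]$.
\end{defi}

For example, $U^{\cE}$ is a contraction off $Z$, for every choice of metric.

\begin{prop}\label{prop: independence}
Let $P$ be a contraction of $\cE$ off $Z$. Then
\begin{equation}\label{eq: tau}
\tau(\cE):=\frac{(-1)^p}{(2\pi i)^p\,p!}\str\big((\nabla v)^pR^P\big)
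\end{equation}
is a PM $(p,p)$-current supported in $Z$. It depends neither on $P$ nor on $\nabla'$.
\end{prop}
\begin{proof}
Put $\alpha=\nabla v$. The $(p,0)$-form $\alpha^p$ takes values in $\End^pE$, and $R^P_k$ takes values in $\End^{-k}E$. Only endomorphisms of degree $0$ contribute to the supertrace, so $\str(\alpha^pR^P)=\str(\alpha^pR^P_p)$. This gives the first assertion.

If $T$ is an $\End E$-valued PM $(0,\bullet)$-current supported in $Z$, then $T_k=0$ for $k<p$ by the dimension principle. Every term of $A$ other than $v$ raises the form degree, and therefore
\begin{equation}\label{eq: leading}
[A,T]_p=[v,T_p].
\end{equation}

Let $Q$ be a second contraction. We may work locally. On $X\setminus Z$ we have $[A,P-Q]=0$, and hence
\[
[A,\,u^{\cE}(P-Q)]=P-Q .
\]
By Proposition \ref{prop: LASM}(2), $u^{\cE}(P-Q)$ has a PM extension $V$, which we may take to be a $(0,\bullet)$-current of total degree $-2$. Then $M=P-Q-[A,V]$ is PM and supported in $Z$, and $[A,M]=R^Q-R^P$. By \eqref{eq: leading} and \eqref{eq: commute},
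\[
\str\big(\alpha^p(R^Q_p-R^P_p)\big)=\str\big(\alpha^p[v,M_p]\big)=\str[v,\alpha^pM_p]=0 .
\]

Now replace $\nabla'$ by $\nabla'+\theta$, where $\theta$ is a smooth $(1,0)$-form with values in $\End^0E$. Then $\alpha$ becomes $\tilde\alpha=\alpha+[v,\theta]$. Both $\alpha$ and $\tilde\alpha$ are even and commute with $v$, so
\[
\tilde\alpha^p-\alpha^p=[v,\eta],\qquad\text{where }\ \eta=\sum_{j=0}^{p-1}\tilde\alpha^j\,\theta\,\alpha^{p-1-j}.
\]
Since $[A,R^P]=0$, \eqref{eq: leading} gives $[v,R^P_p]=0$. Hence $\str([v,\eta]R^P_p)=\str[v,\eta R^P_p]=0$.
\end{proof}

Taking $P=U^{\cE}$ shows that $\tau(\cE)$ is the left hand side of \eqref{eq: intro}. It is independent of $Z$ and of the metric, and it commutes with restriction to open subsets.

\section{Mapping cones and Koszul complexes}\label{section: cones}

\subsection{Additivity}
Let $\cE=(E,A^E)$ and $\cF=(F,A^F)$ be cohesive modules. A \emph{closed morphism of degree $1$} from $\cF$ to $\cE$ is a smooth $\Hom(F,E)$-valued $(0,\bullet)$-form $\phi$ of total degree $1$ with $A^E\phi+\phi A^F=0$. Its \emph{cone} is the cohesive module
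\[
\cC=(E\oplus F,A^C),\qquad A^C=\begin{pmatrix}A^E&\phi\\0&A^F\end{pmatrix}.
\]
The sheaf complex of $\cC$ has that of $\cE$ as a subcomplex and that of $\cF$ as the quotient. This gives a long exact sequence
\begin{equation}\label{eq: LES}
\cdots\to\fH^{l-1}(\cF)\xrightarrow{\ \phi\ }\fH^l(\cE)\to\fH^l(\cC)\to\fH^l(\cF)\xrightarrow{\ \phi\ }\fH^{l+1}(\cE)\to\cdots .
\end{equation}

\begin{prop}\label{prop: additive}
If $Z=\supp\cE\cup\supp\cF$ has codimension at least $p$, then $\tau(\cC)=\tau(\cE)+\tau(\cF)$.
\end{prop}
\begin{proof}
By \eqref{eq: LES} we have $\supp\cC\subset Z$. Choose metrics on $E$ and $F$, and on $X\setminus Z$ put $s=u^{\cE}\oplus u^{\cF}$ and $h=\phi u^{\cF}+u^{\cE}\phi$. Then
\[
[A^C,s]=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad
s[A^C,s]^{-1}=\begin{pmatrix}u^{\cE}&-u^{\cE}h\\0&u^{\cF}\end{pmatrix}.
\]
The last matrix has entries in $\cM_Z$. By \eqref{eq: normalize}, its LASM extension $P$ is a contraction of $\cC$ off $Z$. It is upper triangular with diagonal $U^{\cE},U^{\cF}$. If we give $E\oplus F$ a direct sum $\partial$-connection, then
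\[
R^P=\begin{pmatrix}R^{\cE}&*\\0&R^{\cF}\end{pmatrix},\qquad
\nabla v^C=\begin{pmatrix}\nabla v^E&*\\0&\nabla v^F\end{pmatrix}.
\]
By Proposition \ref{prop: independence} we may compute $\tau(\cC)$ with these choices, and the claim follows.
\end{proof}

\subsection{The Koszul complex}
For the rest of this section, $X$ is a polydisc centered at $0\in\C^n$, with $n\geq p$, and $Y=\{z_1=\dots=z_p=0\}$. For $b\in\mathbb Z$, grade the trivial bundle $\Lambda^\bullet\C^p$ by placing $\Lambda^j\C^p$ in degree $b-j$. Let $e_j$ be exterior multiplication by the $j$th basis vector, and let $\iota_j$ be interior multiplication by the $j$th dual basis vector. These operators are odd, and $[\iota_j,e_k]=\delta_{jk}$. Put
\[
\cK_b=(\Lambda^\bullet\C^p,\ A^K),\qquad A^K=\kappa+\dbar,\qquad \kappa=\sum_{j=1}^pz_j\iota_j .
\]
The Koszul complex of $z_1,\dots,z_p$ resolves $\cO_Y$. By the Dolbeault lemma, the only cohomology of $\cK_b$ is therefore $\fH^b(\cK_b)=\cO_Y$, generated by $1\in\Lambda^0\C^p$.

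\begin{prop}\label{prop: Koszul}
We have $\tau(\cK_b)=(-1)^b[Y]$.
\end{prop}
\begin{proof}
Put $s_j=[1/z_j]\otimes e_j$ and $r_j=-\dbar[1/z_j]\otimes e_j$. Then $[A^K,s_j]=1-r_j$, and so $[A^K,r_j]=0$. Products of these currents with distinct indices are tensor products in distinct variables. They are thus PM and obey the Leibniz rule. For
\[
P=\sum_{j=1}^pr_1\cdots r_{j-1}s_j\qquad\text{we get}\qquad
[A^K,P]=\sum_{j=1}^pr_1\cdots r_{j-1}(1-r_j)=1-r_1\cdots r_p .
\]
So $P$ is a contraction off $Y$, and $R^P=r_1\cdots r_p$.

For the trivial connection, $\nabla\kappa=\sum_j\alpha_j$ with $\alpha_j=dz_j\otimes\iota_j$. The $\alpha_j$ commute with each other and have square zero, and $\alpha_j$ commutes with $r_k$ for $k\neq j$. By \eqref{eq: sign rule} and Cauchy's formula $\dbar[1/z]\wedge dz=2\pi i\,[z=0]$,
\begin{equation}\label{eq: one variable}
\alpha_jr_j=dz_j\wedge\dbar[1/z_j]\otimes\iota_je_j=-2\pi i\,[z_j=0]\otimes\iota_je_j .
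\end{equation}
It follows that
\[
(\nabla\kappa)^pR^P=p!\,(\alpha_1r_1)\cdots(\alpha_pr_p)=p!\,(-2\pi i)^p\,[Y]\otimes(\iota_1e_1)\cdots(\iota_pe_p).
\]
The operator $(\iota_1e_1)\cdots(\iota_pe_p)$ is the projection onto $\Lambda^0\C^p$, whose supertrace is $(-1)^b$.
\end{proof}

\subsection{Lowering the multiplicity}

\begin{lemma}\label{lemma: lowering}
Let $\cE=(E,A)$ be a cohesive module on the polydisc $X$ with $\fH^l(\cE)=0$ for $l<a$ and $\supp\fH^a(\cE)=Y$. On a smaller polydisc about $0$ there is a closed morphism of degree $1$ from $\cK_{a-1}$ to $\cE$ whose cone $\cC$ satisfies $\fH^l(\cC)\cong\fH^l(\cE)$ for $l\neq a$ and fits into an exact sequence
\[
0\to\cO_Y\to\fH^a(\cE)\to\fH^a(\cC)\to0 .
\]
\end{lemma}
\begin{proof}
Let $\cO=\cO_{X,0}$ and $\fp=(z_1,\dots,z_p)$. By the Nullstellensatz, $\fp$ is the radical of the annihilator of the stalk $\fH^a(\cE)_0$. Being minimal over this annihilator, $\fp$ is an associated prime \cite[Theorem 3.1]{Eis95}. Thus there is a cocycle $\xi$ in the stalk $\fE^a_0$ whose cohomology class has annihilator exactly $\fp$.

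We construct $\cO$-linear maps $\phi^{(j)}\colon\cO\otimes\Lambda^j\C^p\to\fE^{a-j}_0$ such that
\[
\phi^{(0)}(1)=\xi,\qquad A\phi^{(j)}=-\phi^{(j-1)}\kappa\quad(1\leq j\leq p).
\]
The source is free, so $\phi^{(j)}$ exists as soon as $\phi^{(j-1)}\kappa$ takes values in coboundaries. For $j=1$ this holds because $\fp$ annihilates the class of $\xi$. For $j\geq2$ we have $A\phi^{(j-1)}\kappa=-\phi^{(j-2)}\kappa^2=0$. The values are then cocycles of degree $a-j+1<a$, hence coboundaries.

The images of the standard basis of $\Lambda^\bullet\C^p$ are finitely many germs of smooth $E$-valued forms. On a small polydisc they define a $\Hom(\Lambda^\bullet\C^p,E)$-valued $(0,\bullet)$-form $\phi$, of total degree $1$ for the grading of $\cK_{a-1}$. The operator $A\phi+\phi A^K$ is linear over $(0,\bullet)$-forms and kills the standard basis near $0$. So $\phi$ is closed there.

The induced map $\cO_Y=\fH^{a-1}(\cK_{a-1})\to\fH^a(\cE)$ sends $1$ to the class of $\xi$. It is injective at $0$, and hence near $0$ by coherence. Now apply \eqref{eq: LES}.
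\end{proof}

\section{The generalized Poincar\'e--Lelong formula}\label{section: main}

\begin{thm}\label{thm: main}
Let $X$ be a complex manifold, and let $\cE=(E,\,v_0+\nabla''+v_2+\cdots)$ be a Hermitian cohesive module whose cohomology sheaves are supported in codimension at least $p\geq1$. Let $\nabla'$ be any degree preserving $\partial$-connection on $E$, and let $\nabla=\nabla'+\nabla''$. Then
\begin{equation}\label{eq: main}
\frac{(-1)^p}{(2\pi i)^p\,p!}\str\big((\nabla v_0)^pR^{\cE}\big)=[\cE]_p .
\end{equation}
In particular, the left hand side is $[\cE]$ if every nonzero $\fH^l(\cE)$ has pure codimension $p$. If $\cE$ is a cohesive resolution of a coherent sheaf $\fF$, it is $[\fF]_p$, which equals $[\fF]$ when $\fF$ has pure codimension $p$.
\end{thm}
\begin{proof}
We must show that $\tau(\cE)=[\cE]_p$. The statement is local, and an analytic set has locally finitely many irreducible components. So we may assume that, for some integer $N\geq0$,
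\begin{equation}\label{eq: bound}
\sum_l m_Y(\fH^l(\cE))\leq N\qquad\text{for every irreducible $Y$ of codimension $p$.}
\end{equation}
We use induction on $N$, for all $X$ and $\cE$ at once.

Let $Z=\supp\cE$. Let $W$ be the union of the singular locus of $Z$ and of all irreducible components of codimension greater than $p$ of the sets $\supp\fH^l(\cE)$. Then $W$ is analytic of codimension greater than $p$. The difference $\tau(\cE)-[\cE]_p$ is a PM $(p,p)$-current supported in $Z$. By the dimension principle, it suffices to show that it vanishes near each $x\in Z\setminus W$. If $N=0$, there is no such point and we are done.

Let $N\geq1$ and $x\in Z\setminus W$. Replace $X$ by a coordinate polydisc centered at $x$ and disjoint from $W$, in which $Z$ is $Y=\{z_1=\dots=z_p=0\}$. Each nonempty $\supp\fH^l(\cE)$ now has pure codimension $p$ and lies in the connected manifold $Y$, so it equals $Y$. Let $a$ be the least degree with $\fH^a(\cE)\neq0$. After shrinking the polydisc, Lemma \ref{lemma: lowering} gives a cone $\cC$ which is supported in $Y$, satisfies \eqref{eq: bound} with $N-1$ in place of $N$, and has $[\cC]_p=[\cE]_p-(-1)^a[Y]$. By Proposition \ref{prop: additive}, the induction hypothesis and Proposition \ref{prop: Koszul},
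\[
\tau(\cE)=\tau(\cC)-\tau(\cK_{a-1})=[\cC]_p+(-1)^a[Y]=[\cE]_p .\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk: sign}
The sign rule \eqref{eq: sign rule} and the definitions \eqref{eq: u} and \eqref{eq: R} are those of \cite{Wei24}, and with them the factor $(-1)^p$ cannot be omitted. Indeed, for $X=\C$, $p=1$ and $\cE=\cK_0$ we have $U^{\cE}=[1/z]\otimes e_1$ and $R^{\cE}=-\dbar[1/z]\otimes e_1$. By \eqref{eq: one variable}, $\str((\nabla v_0)R^{\cE})=-2\pi i\,[z=0]$.

The reason is that \cite{AW07} and \cite{LW21} use the operator $v-\dbar$, while the superconnection of a holomorphic complex is $v+\dbar$. The two are exchanged by multiplying $(0,k)$-forms by $(-1)^k$. So the current which reduces to that of Andersson and Wulcan for holomorphic complexes is $\widehat R^{\cE}=\sum_k(-1)^kR^{\cE}_k$. Since only $R^{\cE}_p$ contributes to the supertrace, \eqref{eq: main} is equivalent to
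\[
\frac{1}{(2\pi i)^p\,p!}\str\big((\nabla v_0)^p\widehat R^{\cE}\big)=[\cE]_p .
\]
This is the formula with the constant printed in \cite{Wei24}. For holomorphic complexes it gives \cite[Theorems 1.1 and 1.2]{LW21}.
\end{rmk}

\end{document}
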